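# Euler rings of rationally elliptic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prigge computed the Euler ring of $\mathbb{CP}^n$ and of two families of products of odd spheres, and conjectured that it is trivial for all products of odd spheres. We prove that the rational fibrewise Euler class vanishes whenever the fibre is rationally elliptic with Euler characteristic zero, for arbitrary monodromy. For every other elliptic fibre we identify the Euler ring modulo nilpotents, without assuming Halperin's conjecture. When the cohomology has two even generators, we determine exactly when the Euler ring is polynomial on $\chi-1$ classes. This holds for all $\mathbb{CP}^m\times\mathbb{CP}^n$ and all $\mathrm{Gr}_2(\mathbb C^n)$.

## 1. Introduction

Cohomology has rational coefficients. Throughout, $X$ is a simply connected oriented Poincaré duality space of dimension $d>0$ and Euler characteristic $\chi$. It is *elliptic* if $\pi_*(X)\otimes\mathbb Q$ is finite-dimensional.

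An oriented fibration $\pi:E\to B$ with fibre $X$ has a fibrewise Euler class $e(\pi)\in H^d(E)$ [HLLRW]. The *Euler ring* $E^*(X)\subset H^*(B\mathrm{hAut}^+X)$ is generated by the classes $\kappa_k=\pi_!(e^{k+1})$ of the universal fibration.

### Previous results

Prigge [Pri] proved the following.

* $E^*(\mathbb{CP}^n)=\mathbb Q[\kappa_1,\dots,\kappa_{n-1},\kappa_{n+1}]$ and $E^*(S^{2n})=\mathbb Q[\kappa_2]$.
* $E^*(X)=\mathbb Q$ if $X$ is rationally a product of odd spheres of equal dimension, or a product of two odd spheres.
* For any product of odd spheres, $e$ vanishes over the universal cover $B\mathrm{hAut}_0X$. He conjectured that the full Euler ring is then trivial [Pri, Remark 5.11].

His thesis [Pri20, §4.2] contains some further computations. I have not been able to consult it, and claim no priority for individual examples computed there.

Randal-Williams' trace relations [RW] give finite generation when $H^*(X)$ is even. For products of odd spheres of equal dimension, Berglund and Zeman [BZ] express the whole cohomology of $B\mathrm{hAut}\,X$ through arithmetic groups; see also [McG]. I know of no earlier determination of Euler rings for general elliptic spaces.

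### New results

An elliptic space has $\chi\ge0$.

**Theorem A.** *If $X$ is elliptic and $\chi=0$, then $e(\pi)=0$ for every oriented fibration with fibre $X$. In particular $E^*(X)=\mathbb Q$.*

This proves Prigge's conjecture. It also covers every product of simply connected spheres with at least one odd factor, and every simply connected compact homogeneous space $G/H$ with $\operatorname{rk}H<\operatorname{rk}G$. For a smooth oriented bundle with such a fibre, the rational Euler class of the vertical tangent bundle vanishes, and so do all Miller–Morita–Mumford classes $\kappa_{ec}$.

Now let $X$ be elliptic with $\chi>0$. By [FHT, §32],
$$H^*(X)=\mathbb Q[x_1,\dots,x_n]/(\bar f_1,\dots,\bar f_n),$$
where the $x_i$ have even degrees and the $\bar f_i$ are decomposable and form a regular sequence. Writing $a_i=|\bar f_i|$, we have $d=\sum(a_i-|x_i|)$. Introduce variables $t_{i\alpha}$, graded so that
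$$f_i=\bar f_i+\sum_{|x^\alpha|<a_i}t_{i\alpha}x^\alpha$$
is homogeneous. Put $T=\mathbb Q[t_{i\alpha}]$. Then $S_T=T[x]/(f_1,\dots,f_n)$ is free of rank $\chi$ over $T$, because the $t_{i\alpha}$ and $f_i$ together form a regular sequence. Set
$$J=\det(\partial f_i/\partial x_j),\qquad \tau_k=\operatorname{Tr}_{S_T/T}(J^k).$$

Let $P=\mathbb C[x_1,\dots,x_n]$, filtered by weighted degree, and let $\bar I=(\bar f_1,\dots,\bar f_n)\subset P$. A *deformation* is a tuple $F=(f_1,\dots,f_n)$ with $f_i\in\bar f_i+P_{<a_i}$, that is, a complex point of $\operatorname{Spec}T$. Let $I_F$ be the ideal it generates, and put
$$K_F=\{h\in P_{\le d}:\ \partial h/\partial x_j\in I_F\text{ for all }j\}.$$

**Theorem B.** *If $X$ is elliptic and $\chi>0$, then*
$$E^*(X)/\sqrt0\ \cong\ \mathbb Q[\tau_1,\tau_2,\dots]\subset T .$$
*Its Krull dimension is positive and equals*
$$\chi+\dim(\bar I^2)_{\le d}-\min_F\dim K_F. \tag{1}$$

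Thus, for elliptic $X$, the Euler ring is trivial if $\chi=0$ and infinite-dimensional otherwise.

**Theorem C.** *Suppose $H^*(X)$ is minimally generated by two classes of even degrees $u\le w$. Let $a$ be the lowest degree of a relation.*

1. *If $a>w$, then $E^*(X)$ is the polynomial ring $\mathbb Q[\kappa_1,\dots,\kappa_{\chi-2},\kappa_\chi]$.*
2. *If $a\le w$, then $E^*(X)$ has Krull dimension $\chi-a/u<\chi-1$.*

Part 1 computes the full ring, with no quotient by nilpotents. It applies to:

* all $\mathbb{CP}^m\times\mathbb{CP}^n$, and all projectivised complex vector bundles over $\mathbb{CP}^n$;
* $\mathrm{Gr}_2(\mathbb C^n)$ and $\mathrm{Gr}_2(\mathbb H^n)$ for $n\ge4$;
* complex quadrics of even complex dimension;
* the full flag manifolds of rank two, and $E_6/\mathrm{Spin}(10)U(1)$.

The conclusion fails in general for three generators. For $(\mathbb{CP}^3)^3$ the ring $T$ has $60$ variables, whereas $\chi-1=63$.

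### Results used

Besides standard rational homotopy theory [FHT], we use the following.

**(F1)** The class $e$ is natural under pullback. If $B$ is a closed oriented manifold, then $e=\Delta^*\Delta_!(1)$, where $\Delta_!$ is the Poincaré duality Umkehr map of $\Delta:E\to E\times_BE$ ([HLLRW, §3], [Pri, §4]).

**(F2)** If $H^*(X)$ is even and $H^*(E)\to H^*(X)$ is onto, then $\pi_!(ez)=\operatorname{Tr}_{H^*(E)/H^*(B)}(z)$ for all $z$ ([RW], [Pri, Prop. 4.3]).

**(F3)** If $H^*(X)$ is even, then $\kappa_1,\dots,\kappa_{\chi-2},\kappa_\chi$ generate $E^*(X)$ ([Pri, Prop. 5.4], based on [RW]).

**(F4)** Let $\Lambda V$ be the minimal model of $X$ and $\mathfrak g=\mathrm{Der}^+(\Lambda V)$. The universal fibration over $B\mathrm{hAut}_0X$ has relative Sullivan model $C^*_{CE}(\mathfrak g)\to C^*_{CE}(\mathfrak g;\Lambda V)$ ([Pri, Thm 2.2], [Ber, Prop. 3.6]).

**(F5)** If $S=R[x_1,\dots,x_n]/(f_1,\dots,f_n)$ is finite over $R$, then $\operatorname{Hom}_R(S,R)$ is a free $S$-module on a generator $\lambda$ with $\operatorname{Tr}_{S/R}=\det(\partial f_i/\partial x_j)\cdot\lambda$ [dSL].

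## 2. Proof of Theorem A

Here $X$ is elliptic with $\chi=0$. By Halperin's theorem [FHT, Prop. 32.10], its minimal model $\Lambda V$ satisfies
$$\dim V^{\rm odd}>\dim V^{\rm even}. \tag{2}$$
Naito [Nai] and Wakatsuki [Wak] used this inequality, through the Umkehr map of the diagonal, to show that the loop coproduct of a single space vanishes. We use it in families, by a filtration argument that is compatible with monodromy.

**Proposition 2.1.** *Let $\pi:E\to B$ be an oriented $X$-fibration over a finite connected simplicial complex, with a section $s$. There is $U\in H^d(E)$ such that*
$$\pi_!U=1,\qquad s^*U=0,\qquad zU=0\ \text{ for all }z\in\ker s^*.$$

*Proof of Theorem A, assuming the proposition.* Rational homology is spanned by maps from closed oriented smooth manifolds. Given such a map into the total space, pull the fibration back to the manifold; the pullback has a section. By naturality it therefore suffices to show $s^*e=0$ when $B$ is a connected closed oriented manifold and $s$ is a section.

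Let $j=(s\pi,\mathrm{id}):E\to E\times_BE$ and $W=j^*\Delta_!(1)$. Since $js=\Delta s$, (F1) gives $s^*W=s^*e$.

The projection formula gives $(\mathrm{pr}_1^*z-\mathrm{pr}_2^*z)\Delta_!(1)=0$. Applying $j^*$, we get $zW=(\pi^*s^*z)W$ for all $z$. In particular $UW=0$. On the other hand $W-\pi^*s^*W\in\ker s^*$, so $WU=(\pi^*s^*W)U$. Applying $\pi_!$ gives $s^*W=0$. ∎

### 2.1 An equivariant model

Regard $\pi$ as a Kan fibration with a section. Let $\Gamma=\pi_1B$, let $\tilde E\to\tilde B$ be the pullback to the universal cover, and put $R=A_{PL}(\tilde B)$. For an $R$-algebra augmented over $R$, a subscript $+$ denotes the augmentation ideal. The section augments $A_{PL}(\tilde E)$. Models with local coefficients are well known [GHT]; we construct the version we need.

If $\Gamma$ acts freely on a simplicial set $K$, then $A^p_{PL}(K)$ is an injective $\mathbb Q\Gamma$-module. Indeed,
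$$\operatorname{Hom}_\Gamma(Y,A_{PL}^p(K))=\operatorname{Hom}_{s\mathrm{Vect}}\big(\mathbb QK\otimes_\Gamma Y,\ (A^p_{PL})_\bullet\big).$$
This is exact in $Y$. The module $\mathbb QK$ is degreewise free, and $(A_{PL}^p)_\bullet$ is contractible [FHT, §10], hence an injective simplicial vector space.

Injectivity passes to summands, to products, and to tensor products with finite-dimensional representations. We will use the following elementary fact, obtained by splitting off one degree at a time.

> $(*)$ In a bounded-below complex of injective modules with $H^{<n}=0$, the projection from $n$-cocycles to $H^n$ splits equivariantly. If the complex is acyclic, it is equivariantly contractible.

**Lemma 2.2.** *There is an equivariant quasi-isomorphism of augmented $R$-algebras*
$$S=(R\otimes\Lambda V,D)\longrightarrow A_{PL}(\tilde E),$$
*where $V=V^{\ge2}$ is a finite-dimensional graded $\Gamma$-module and $DV^n\subset R\otimes\Lambda^{\ge1}V^{<n}$. Its fibre at each vertex is a minimal model of $X$.*

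*Proof.* Start with $S_2=R$. Suppose that $S_n=R\otimes\Lambda V^{<n}$ has been constructed and that the cone of $(S_n)_+\to A_{PL}(\tilde E)_+$ has no cohomology below degree $n$. Let $V^n$ be its $n$th cohomology. By $(*)$ we can choose cocycle representatives equivariantly. Their two components define $D$ on $V^n$ and the map $V^n\to A_{PL}(\tilde E)_+$.

We have $H^0(S_n)=\mathbb Q$ and $H^1(S_n)=0$. So in degrees at most $n+1$, the only cohomology of $S_{n+1}/S_n$ is $V^n$, in degree $n$. The long exact sequence shows that the new cone has no cohomology below degree $n+1$.

At any stage the construction can be completed non-equivariantly to a relative Sullivan model. Its fibre is a model of $X$ by [FHT, Thm 15.3], and is minimal for degree reasons. Hence $\dim V^n=\dim\pi_n(X)\otimes\mathbb Q<\infty$, and the induction continues. ∎

By $(*)$, the algebra $S^\Gamma$ computes $H^*(E)$, and $S_+^\Gamma$ computes $\ker s^*$.

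### 2.2 A resolution of the section

Let $\bar V$ be a copy of $V$ with $|\bar v|=|v|-1$. We construct an equivariant differential on $L=S\otimes\Lambda\bar V$ with $L_+$ acyclic.

Suppose this is done for $L_n=S_n\otimes\Lambda\overline{V^{<n}}$. By $(*)$ there is an equivariant map $c:V^n\to(L_n)_+$ with $Dc(v)=Dv$. Set
$$D\bar v=v-c(v).$$
Then $L_{n+1}\cong L_n\otimes\Lambda(\overline{V^n}\oplus D\overline{V^n})$, so $(L_{n+1})_+$ is acyclic.

Say that $R^p\otimes\Lambda^\ell V\otimes\Lambda^k\bar V$ has *type* $(p,\ell,k)$. The type of a homogeneous operator is the amount by which it changes types. Write $D=\delta+D'$, where $\delta$ is the $S$-linear derivation $\bar v\mapsto v$, of type $(0,1,-1)$.

**Lemma 2.3.** *The operator $D'$ has finitely many homogeneous components. Their types satisfy*
$$\ell+k\ge0,\qquad p+\ell\ge1,\qquad p+\ell+k\ge1. \tag{3}$$

*Proof.* Finiteness follows from $\dim V<\infty$. The differential of $R$ has type $(1,0,0)$. Assume (3) on $L_n$, and let $v\in V^n$.

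Both $Dv$ and $c(v)$ lie in $(L_n)_+$, whose generators have degree less than $n$. So their components satisfy $\ell+k\ge1$ and $p+\ell+k\ge2$. Those of $Dv$ also have $k=0$. It remains only to exclude components of $c(v)$ of type $(0,0,k)$.

Suppose $c_k\neq0$ is such a component, with $k\ge2$ minimal. By (3) on $L_n$ and minimality of $k$, the component of $Dc(v)$ of type $(0,1,k-1)$ is $\delta c_k$. This is nonzero, because the Koszul differential is injective on $\Lambda^k\bar V$ for $k>0$. But $Dc(v)=Dv$ has no barred factors, a contradiction. ∎

### 2.3 The complex of Umkehr maps

Let $N=\operatorname{Hom}_S(L,S)^\Gamma$, with its usual differential $\partial$. In each cohomological degree,
$$N=\prod_{p,\ell,k}N_{p,\ell,k},\qquad N_{p,\ell,k}=\operatorname{Hom}_\Gamma(\Lambda^k\bar V,\ R^p\otimes\Lambda^\ell V).$$
Elements of $N_{p,\ell,k}$ have type $(p,\ell,-k)$. By the first inequality in (3), the factors with $\ell>k$ form a subcomplex $N'$.

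**Lemma 2.4.** *The inclusion $N'\subset N$ is a quasi-isomorphism.*

*Proof.* Put $Q=N/N'$. Write $\partial=\partial_0+\partial'$, with the two terms induced by $\delta$ and $D'$.

Consider the complex $\bigoplus_{\ell,k}\operatorname{Hom}(\Lambda^k\bar V,\Lambda^\ell V)$ with differential induced by $\delta$. It is a tensor product of one complex for each basis element $v$ of $V$. Each factor has one-dimensional cohomology. This is represented by $1\mapsto v$ if $v$ is odd, and by $\bar v\mapsto1$ if $v$ is even. So the cohomology of the product is concentrated in
$$(\ell,k)=(\dim V^{\rm odd},\dim V^{\rm even}),$$
where $\ell>k$ by (2). Since $R^p$ is injective, the functor $(R^p\otimes-)^\Gamma$ is exact on finite-dimensional representations. As $\partial_0$ preserves $\ell-k$, the complex $(Q,\partial_0)$ is acyclic.

Let $m$ be the largest degree occurring in $V$. Give $N_{p,\ell,k}$ the weight
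$$\mu=m(p+\ell)-k.$$
The operator $\partial_0$ raises $\mu$ by exactly $m-1$. A component of $D'$ of type $(p,\ell,k)$ raises it by
$$(m-1)(p+\ell)+(p+\ell+k)\ge m.$$
Moreover, a nonzero element of $N_{p,\ell,k}$ of degree $t$ satisfies $t\le p+m\ell-k\le\mu$. So $\mu$ is bounded below in each degree.

A nonzero cocycle $z\in Q$ therefore has a part of lowest weight, and this part is a $\partial_0$-cocycle. Write it as $\partial_0y$ with $y$ of a single weight. Then $z-\partial y$ has strictly larger lowest weight. Repeat this step. The successive elements $y$ have increasing weights, so their sum exists in the product $Q$, and its coboundary is $z$. Thus $Q$ is acyclic. ∎

**Lemma 2.5.** *There is a cocycle $\theta\in N^d$ with $\pi_![\theta(1)]=1$.*

*Proof.* For a subcomplex $K\subset B$ with preimage $\tilde K\subset\tilde B$, put
$$N(K)=\operatorname{Hom}_S\big(L,\ A_{PL}(\tilde K)\otimes_RS\big)^\Gamma .$$
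Evaluation at $1$ gives a natural chain map $N(K)\to A_{PL}(\pi^{-1}K)$.

For a vertex $b$, a choice of lift identifies $N(b)$ with $\operatorname{Hom}_{\Lambda V}(L_b,\Lambda V)$. Here $L_b=\mathbb Q\otimes_RL$ is a semifree resolution of $\mathbb Q$ over $\Lambda V$. Let $\int:\Lambda V\to\mathbb Q$ represent the fundamental class. Poincaré duality says that the induced module map $\Lambda V\to\operatorname{Hom}(\Lambda V,\mathbb Q)$ is a quasi-isomorphism of degree $-d$. Hence so is
$$N(b)\to\operatorname{Hom}(L_b,\mathbb Q)\simeq\mathbb Q,\qquad\theta\mapsto\textstyle\int\circ\,\theta.$$
So $H^*N(b)$ is concentrated in degree $d$, where evaluation identifies it with $H^d(\pi^{-1}b)$.

The same holds for any closed simplex $\sigma$. Indeed, restriction $N(\sigma)\to N(b)$ to a vertex is a quasi-isomorphism, because $S$ is semifree over $R$ and $L$ is semifree over $S$.

Cover $B$ by its closed simplices. Every nonempty intersection is a simplex. Applying $A_{PL}^p$ to the preimages gives an exact augmented Čech complex, by injectivity of $(A^p_{PL})_\bullet$. This is a finite complex of injective $\Gamma$-modules, so it splits equivariantly. The augmented Čech complex of $N(-)$ is therefore exact as well. Its spectral sequence is concentrated in row $d$, so evaluation gives
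$$H^d(N)\cong H^0(B;\mathcal H^d(X)).$$
Take the class corresponding to the orientation. ∎

*Proof of Proposition 2.1.* By Lemma 2.4 we may choose the cocycle $\theta$ of Lemma 2.5 in $N'$. Then $\theta(1)\in S_+^\Gamma$. So $U=[\theta(1)]$ satisfies $s^*U=0$ and $\pi_!U=1$.

A class in $\ker s^*$ is represented by a cocycle $z\in S_+^\Gamma$. By $(*)$ we have $z=Dy$ for some $y\in L_+^\Gamma$. Then
$$z\,\theta(1)=\pm\theta(Dy)=\pm D\theta(y),$$
so $[z]U=0$. ∎

## 3. Proof of Theorem B

### 3.1 The ring modulo nilpotents

We extend the argument of [Pri, Thm 4.7], which identifies $e$ with a Jacobian under the assumption of Halperin's conjecture.

Let $\lambda:S_T\to T$ be the generator in (F5). Eliminating the constant terms of the $f_i$ shows that $S_T$ is a polynomial ring, hence a domain. Since $\operatorname{Tr}=J\lambda$ is nonzero and has degree zero, $\lambda$ is homogeneous of degree $-d$.

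The minimal model of $X$ is $\Lambda(x_i,y_i)$, with differential $y_i\mapsto\bar f_i$. Let $C=C^*_{CE}(\mathfrak g)$ be as in (F4). Consider any cdga map $\rho:C\to R$, where $R$ is connected, of finite type, and concentrated in even degrees.

The map $\rho$ models a map $B\to B\mathrm{hAut}_0X$ with $B$ simply connected. To see this, realise $\rho$ by a map of rational spaces, take the homotopy pullback along the rationalisation of $B\mathrm{hAut}_0X$, and pass to the universal cover. The induced $X$-fibration has model $(R\otimes\Lambda(x_i,y_i),D)$.

Modulo the $y_j$, the elements $Dy_i$ are the images of the $f_i$ under a graded ring map $T\to R$. The elements $Dx_i$ have odd degree, so they lie in the ideal $(y_1,\dots,y_n)$. Sending every $y_j$ to zero therefore defines a cdga map
$$R\otimes\Lambda(x_i,y_i)\longrightarrow S_R:=R\otimes_TS_T.$$
Filtering by degree in $R$ shows that it is a quasi-isomorphism.

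The free $R$-module $S_R$ has one basis element of degree $d$, and all others have lower degree. So the $R$-linear maps $S_R\to R$ of degree $-d$ form a one-dimensional space. Hence $\pi_!=c\lambda$. The constant $c\in\mathbb Q^\times$ is determined on the fibre and does not depend on $\rho$. By (F2) and (F5) we get $e=J/c$, and thus
$$\rho_*(\kappa_k)\ \text{ is the image of }\ c^{-k}\tau_k\ \text{ under }T\to R. \tag{4}$$

We apply (4) twice.

First, the derivations $x^\alpha\partial/\partial y_i$ with $|x^\alpha|<a_i$ span an abelian subalgebra of $\mathfrak g$ with zero differential. Restriction to it is a map $C\to T$. With suitable signs for the variables, the associated map $T\to T$ is the identity. We obtain a ring map
$$\Phi:E^*(X)\to T,\qquad\kappa_k\mapsto c^{-k}\tau_k.$$

Second, take $R=C/(C^{\rm odd},DC^{\rm odd})$. Let $z\in\ker\Phi$ be homogeneous. By (4), a cocycle representing the image of $z$ in $H(C)$ lies in the ideal $(C^{\rm odd},DC^{\rm odd})$. By the Leibniz rule, an even element of this ideal is a coboundary plus a finite sum of products of odd elements. Such a sum is nilpotent. So some power of $z$ vanishes on $B\mathrm{hAut}_0X$.

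The group $\pi_0\mathrm{hAut}^+X$ maps onto an arithmetic group with finite kernel, by Sullivan and Wilkerson ([Sul, Thm 10.3]; see also [BZ]). It therefore has finite rational cohomological dimension [BS]. So the multiplicative Serre spectral sequence of
$$B\mathrm{hAut}_0X\to B\mathrm{hAut}^+X\to B\pi_0\mathrm{hAut}^+X$$
has finitely many nonzero columns, and every class vanishing on $B\mathrm{hAut}_0X$ is nilpotent. Hence $z$ is nilpotent. Since $T$ is a domain, $\ker\Phi=\sqrt0$.

### 3.2 The dimension

Put $A_F=P/I_F$. A homogeneous basis of $P/\bar I$ lifts to a basis of every $A_F$, by freeness of $S_T$. Division by leading forms then gives
$$I_F\cap P_{\le k}=\sum_if_iP_{\le k-a_i},\qquad \dim(A_F)_{\le k}=\dim H^{\le k}(X). \tag{5}$$

By generic smoothness, a generic $F$ has a set $Z$ of $\chi$ simple zeros. For such $F$, put $r_z=1/J(z)$. Then $\tau_k(F)=\sum_{z\in Z}r_z^{-k}$.

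By Newton's identities, $\mathbb Q[\tau_1,\tau_2,\dots]$ is finitely generated. Its Krull dimension is the generic rank of the locally defined map
$$r:F\longmapsto(r_z)_{z\in Z}\in\mathbb C^\chi.$$
The dimension is positive, because the power sums $\tau_k(F)$, $k\geq1$, cannot all vanish.

The specialisation of $\lambda$ to $F$ is $\lambda_F(h)=\sum_zr_zh(z)$. Because $\lambda$ has degree $-d$, the number $\lambda_F(h)$ is independent of $F$ for $h\in P_{\le d}$. It is zero for $h\in P_{<d}$, which is the Euler–Jacobi formula. The pairing $\lambda_F(gh)$ on $A_F$ is perfect. Counting dimensions with (5) and Poincaré duality gives
$$\big((A_F)_{<a_i}\big)^\perp=(A_F)_{\le d-a_i}. \tag{6}$$

Every function on $Z$ is represented by some $h\in P_{\le d}$. At the points of $Z$, write $\mathrm dh=\sum_ih_i\,\mathrm df_i$ with $h_i\in A_F$. Vary $F$ in a direction $(g_i)$, where $g_i\in P_{<a_i}$. The zeros move according to $\mathrm df_i(\dot z)=-g_i(z)$. Differentiating the constant $\lambda_F(h)$ gives
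$$\sum_zh(z)\,\dot r_z=\sum_i\lambda_F(h_ig_i).$$

By (6), the function $h|_Z$ annihilates the image of the derivative of $r$ exactly when each $h_i$ has a representative in $P_{\le d-a_i}$. In that case $h-\sum h_if_i$ lies in $K_F$ and has the same values on $Z$. Conversely, every element of $K_F$ annihilates the image. So the annihilator is the image of $K_F\to\mathbb C^Z$.

Since the zeros are simple, the kernel of this last map is $I_F^2\cap P_{\le d}$. The ideal of leading forms of $I_F^2$ contains $\bar I^2$. Both ideals have colength $(n+1)\chi$, so they are equal. Therefore
$$\operatorname{rank}_Fr=\chi-\dim K_F+\dim(\bar I^2)_{\le d}.$$

Finally, $K_F$ is the kernel of a map $P_{\le d}\to A_F^n$ whose matrix depends polynomially on $F$. So $\dim K_F$ attains its minimum over all deformations on a dense open set. This proves (1) and Theorem B. ∎

For $n=1$ we have $K_F=\mathbb C$ by degree, so the rank is $\chi-1$. With (F3), this recovers Prigge's computation for $\mathbb{CP}^n$.

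## 4. Proof of Theorem C

A Poincaré duality algebra on two even generators is a complete intersection, by Serre's theorem [Eis, Cor. 21.20]. Its Koszul complex is then the minimal model of $X$. So $X$ is elliptic and Theorem B applies. Write
$$H^*(X)=\mathbb Q[x,y]/(\bar f,\bar g),$$
with $|x|=u\le|y|=w$ and $|\bar f|=a\le|\bar g|=b$. Then $d=a+b-u-w$.

### 4.1 The case $a\le w$

After scaling, $\bar f=x^m$ and $\bar g$ is monic in $y$ of degree $k$. Here $m=a/u\ge2$ and $\chi=mk$.

In a generic deformation $(f,g)$, the polynomial $f$ depends only on $x$ and has distinct roots $\xi_1,\dots,\xi_m$. Every monomial $x^iy^j$ with $i<m$ and $j<k$ has degree less than $b$. So the polynomials $g_i(y)=g(\xi_i,y)$ are independent arbitrary monic polynomials of degree $k$.

At a zero $(\xi_i,\eta)$ we have $1/J=1/(f'(\xi_i)g_i'(\eta))$. For each $i$ these $k$ numbers sum to zero. By the case $n=1$ above, they fill a dense subset of that hyperplane. The generic rank of $r$ is thus $m(k-1)=\chi-a/u$. This proves part 2.

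### 4.2 Reduction to a statement about exact forms

From now on $a>w$. Let $\Omega=P\,\mathrm dx\oplus P\,\mathrm dy$, and put
$$\mathcal V=P_{\le a-2u-w}\,\mathrm dx\ \oplus\ P_{\le a-u-2w}\,\mathrm dy.$$
By (5), every $h\in K_{(f,g)}$ satisfies an equation
$$\mathrm dh=f\beta+gv,\qquad\beta\in\Omega,\quad v\in\mathcal V. \tag{7}$$

**Lemma 4.1.** *If $f$ is nonconstant and squarefree with connected zero set, and $\mathrm dh\in f\Omega$, then $h\in\mathbb C+f^2P$.*

*Proof.* The function $h$ is constant on the curve, so $h=c+fk$. Then $k\,\mathrm df\in f\Omega$. Since $\mathrm df$ is nonzero at a general point of each component, $f$ divides $k$. ∎

**Proposition 4.2.** *There is a deformation $(f,g)$ with $f$ irreducible such that every solution of (7) with $h\in P_{\le d}$ has $v=0$.*

For such a deformation, Lemma 4.1 gives $K_F\subset\mathbb C+f^2P_{\le d-2a}$. Hence $\dim K_F\le1+\dim(\bar I^2)_{\le d}$. By (1), the Euler ring has Krull dimension at least $\chi-1$. By (F3) it has $\chi-1$ generators, so these are algebraically independent. Thus Proposition 4.2 implies part 1.

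We first construct a degenerate pair $(f_0,g_0)$ for which (7) forces $v=0$. We then deform it to have the required leading forms.

### 4.3 The degenerate pair

**Lemma 4.3.** *Let $i,j\ge0$ and $k\ge\min(i,j+1)$. For generic $\gamma\in\mathbb C[z]$ of ordinary degree at most $k$, the map*
$$\mathbb C[z]_{<i}\oplus\mathbb C[z]_{<j}\to\mathbb C[z]/(z^{i+j}),\qquad(\xi,\eta)\mapsto(\gamma\xi)'+\gamma\eta$$
*is bijective.*

*Proof.* The condition is Zariski open, so one example suffices. Take $\gamma$ squarefree of degree $m=\min(i,j+1)$. Both summands have degree less than $i+j$. So an element of the kernel satisfies $(\gamma\xi)'+\gamma\eta=0$ exactly, and hence $\gamma\mid\xi$.

If $m=i$, this forces $\xi=0$. If $m=j+1$ and $\xi\ne0$, then $\deg(\gamma\xi)'\ge m+j>\deg\gamma\eta$, which is impossible. So $\xi=\eta=0$. ∎

Let $p,q,\nu$ be the largest integers with
$$pu<a,\qquad qw<a,\qquad \nu u+qw<a.$$
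Then $p\ge q\ge1$ and $\nu\ge0$. Put $N=q-1$, and define $f_0$ and $M$ as follows.

| Case | Condition | $f_0$ | $M$ |
|---|---|---|---|
| I | $\nu\ge1$ | $\phi(x)y^q+\varepsilon x^p$ | $p$ |
| II | $\nu=0$, $u<w$ | $x^p+y^q$ | $p-1$ |
| III | $u=w$ | $x^{p+1}+y^q$ | $p$ |

In Case I we have $p\ge2$. There $\phi$ is a squarefree polynomial of ordinary degree $\nu$ with $\phi(0)=0$ and $\phi'(0)=1$, and $\varepsilon\neq0$ will be small. In Case II we have $(q+1)w>u+qw\ge a$. In Case III we have $\nu=0$ and $a=(p+1)u$. It follows in each case that
$$(M+2)u\ge a,\qquad (N+2)w\ge a, \tag{8}$$
$$(M+1)u+(N+1)w<2a<(M+2)u+(N+2)w. \tag{9}$$

The polynomial $f_0$ is squarefree, and every component of its zero set passes through the origin. In Cases II and III this is clear. In Case I, write $f_0=x\big((\phi/x)y^q+\varepsilon x^{p-1}\big)$. The second factor is primitive and separable as a polynomial in $y$. Its curve is finite over a neighbourhood of $x=0$, and the origin is its only point over $x=0$. So Lemma 4.1 applies to $f_0$ in all cases.

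**Lemma 4.4.** *There is $g_0\in P_{<a}$, and in Case I a choice of $\varepsilon\ne0$, such that*
$$v\in\mathcal V,\quad g_0v\in\mathrm dP+f_0\Omega\quad\Longrightarrow\quad v=0.$$

*Proof.* Take $g_0=\gamma_1(x)\gamma_2(y)$. If $N\ge1$, choose $\gamma_1$ and $\gamma_2$ generic of ordinary degrees $\lceil M/2\rceil$ and $\lceil N/2\rceil$. Then $g_0\in P_{<a}$ by (9). If $N=0$, take $\gamma_1=1$ and $\gamma_2=y$; then $g_0\in P_{<a}$ because $w<a$. In Case I, $\gamma_1$ is coprime to $\phi$.

For $v=v_1\mathrm dx+v_2\mathrm dy$, put
$$c(v)=\partial_y(g_0v_1)-\partial_x(g_0v_2)=\sum_{i,j}c_{ij}x^iy^j=\sum_jc_j(x)y^j.$$
If $g_0v\in\mathrm dP+f_0\Omega$, exterior differentiation gives
$$c(v)\in(f_0,\partial_xf_0,\partial_yf_0). \tag{10}$$

*Step 1: the kernel of $c$ modulo $(x^M,y^N)$.* There is a monic polynomial $\eta(y)$ of degree $N$ with
$$(\gamma_2\eta)'\equiv\alpha y^N\pmod{y^{N+1}},\qquad\alpha\ne0.$$
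For $N\ge1$ this follows from Lemma 4.3 with $(i,j)=(N,0)$ and $(N+1,0)$. For $N=0$ take $\eta=1$.

The exponents $(i,j)$ allowed in $v_1$ and in $v_2$ satisfy, respectively,
$$(i+2)u+(j+1)w\le a,\qquad(i+1)u+(j+2)w\le a. \tag{11}$$
By (8) and $u\le w$, all of them have $i<M$. Those of $v_2$ have $j<N$. Those of $v_1$ have $j\le N$, and $j=N$ implies $i<\nu$.

Hence $\mathcal V=\mathcal V'\oplus\mathcal V''$. Here $\mathcal V'$ is defined by $\deg_yv_1<N$, and $\mathcal V''$ consists of the forms $\xi(x)\eta(y)\,\mathrm dx$ that lie in $\mathcal V$. These have $\deg\xi<\nu$. Clearly $c(\mathcal V'')\subset(y^N)$. We claim that $c$ embeds $\mathcal V'$ in $P/(x^M,y^N)$.

If $MN=0$, then $\mathcal V'=0$. Otherwise, by Lemma 4.3, the spaces $\gamma_1\mathbb C[x]_{<i}$ and $(\gamma_1\mathbb C[x]_{<i})'$ form two opposite complete flags in $\mathbb C[x]/(x^M)$. So there is a basis $A_0,\dots,A_{M-1}$ adapted to the first flag whose reversal is adapted to the second. Likewise $\mathbb C[y]/(y^N)$ has a basis $B_0,\dots,B_{N-1}$ adapted to the flag $(\gamma_2\mathbb C[y]_{<j})'$ whose reversal is adapted to $\gamma_2\mathbb C[y]_{<j}$.

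Let $\Delta_1$ and $\Delta_2$ be the sets of exponents allowed in $v_1$ and $v_2$ for $v\in\mathcal V'$. Both sets are closed under decreasing a coordinate. So $c$ maps the two summands of $\mathcal V'$ isomorphically onto the spans of
$$\{A_i\otimes B_j:(i,j)\in\Delta_1\}\quad\text{and}\quad\{A_{M-1-i'}\otimes B_{N-1-j'}:(i',j')\in\Delta_2\}.$$
A common basis vector would give $i+i'=M-1$ and $j+j'=N-1$. Adding the two inequalities (11) would then give $(M+2)u+(N+2)w\le2a$, contrary to (9). This proves the claim, so
$$c(v)\in(x^M,y^N)\iff v\in\mathcal V''. \tag{12}$$

In Cases II and III the ideal in (10) is $(x^M,y^N)$, and $\mathcal V''=0$ because $\nu=0$. This finishes those cases.

*Step 2: Case I.* Suppose $g_0v\in\mathrm dP+f_0\Omega$. The ideal in (10) is contained in $(y^q+p\varepsilon x^{p-1},\ xy^{q-1})$. Therefore
$$c_{ij}=0\quad(i<p-1,\ j<N),\qquad c_{p-1,j}=p\varepsilon\,c_{0,q+j}\quad(j<N),\qquad c_N(0)=0. \tag{13}$$

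The form $g_0v$ differs from $\sum_jc_j(x)\frac{y^{j+1}}{j+1}\,\mathrm dx$ by an exact form. So the latter is exact on the curve $y^q=-\varepsilon x^p/\phi$. Its trace to the $x$-line is
$$\sum_{k\ge1}\frac1k\,c_{kq-1}(x)\Big(\frac{-\varepsilon x^p}{\phi(x)}\Big)^k\mathrm dx,$$
and this is the differential of a rational function. Take its residue at a nonzero root $\zeta$ of $\phi$ and divide by $-\varepsilon$. This gives
$$\frac{\zeta^p}{\phi'(\zeta)}\,c_N(\zeta)+\varepsilon\,\ell_{\zeta,\varepsilon}(v)=0, \tag{14}$$
where $\ell_{\zeta,\varepsilon}$ is a linear form on $\mathcal V$ depending polynomially on $\varepsilon$.

Equations (13) and (14) form a linear system on the finite-dimensional space $\mathcal V$, with coefficients polynomial in $\varepsilon$. At $\varepsilon=0$ they say that $c(v)\in(x^M,y^N)$ and $\phi\mid c_N$. By (12), a solution is then $v=\xi\eta\,\mathrm dx$ with $\deg\xi<\nu$, and $c_N=\alpha\gamma_1\xi$. Since $\phi$ has degree $\nu$ and is coprime to $\gamma_1$, we get $\xi=0$.

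The system thus has only the zero solution at $\varepsilon=0$, and hence also for all small $\varepsilon$. ∎

### 4.4 Proof of Proposition 4.2

Let $\ell$ be a linear combination of $1,x,y$. Then $\ell\in P_{<a}$, because $a>w$. In Cases I and II put
$$f_t=f_0+t(\bar f+\ell),\qquad g_t=g_0+t\bar g.$$
In Case III, first change coordinates linearly so that $\bar f(x,0)=x^{p+1}$, and put
$$f_t=\bar f(x,ty)+y^q+t\ell,\qquad g_t=g_0+t\,\bar g(x,ty).$$
These families specialise to $(f_0,g_0)$ at $t=0$. For $t\ne0$ they become deformations of $(\bar f,\bar g)$ after rescaling the two polynomials and the variable $y$. Such rescalings preserve $\mathcal V$ and the property we want.

For each $t\ne0$, Bertini's theorem shows that $f_t$ is irreducible for generic $\ell$. Since $\mathbb C$ is uncountable, we can fix $\ell$ so that $f_t$ is irreducible for all positive integers $t$.

Consider a solution $(h,\beta,v)\in P[t]\times\Omega[t]\times\mathcal V[t]$ of
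$$\mathrm dh=f_t\beta+g_tv, \tag{15}$$
where $\mathrm d$ differentiates only $x$ and $y$. At $t=0$, Lemmas 4.4 and 4.1 give $v=0$ and $h=c+f_0^2k$, for some $c\in\mathbb C$ and $k\in P$. Subtract the solution
$$\big(c+f_t^2k,\ \ 2k\,\mathrm df_t+f_t\,\mathrm dk,\ \ 0\big).$$
The difference vanishes at $t=0$. Dividing it by $t$ gives a new solution, whose last entry is $v/t$. Repeating this shows that $v$ is divisible by every power of $t$. So $v=0$.

The condition $h\in P_{\le d}$ also bounds the degree of $\beta$, and makes (15) a finite linear system over $\mathbb C[t]$. We have shown that all its solutions over $\mathbb C(t)$ have $v=0$. For all but finitely many complex values of $t$, the solution space is the specialisation of the solution space over $\mathbb C(t)$. Any sufficiently large positive integer $t$ therefore gives the required deformation.

This proves Proposition 4.2 and completes the proof of Theorem C. ∎
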